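# Base station cooperation on the downlink: An antenna threshold for arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many antennas per base station (BS) are needed to meet given SINR targets with optimal linear beamforming under per-BS power constraints? The large system analysis of Zakhour and Hanly answers this for two symmetric cells. We answer it for Rayleigh fading networks of $L$ BSs and $K$ users, with arbitrary path gains, targets and power limits, and arbitrary overlapping cooperation clusters. With high probability the required number is within $O(\sqrt{n^*\log KL}+\log KL+L)$ of a deterministic effective bandwidth $n^*$. The implied constant does not depend on the network. The error order is optimal when $L\le n^*$ and $K$ is polynomial in $L$. In particular, the effective bandwidth formula can be wrong to first order when $L$ is proportional to the array size. If users form large statistically identical classes, the formula remains valid for subexponentially many cells.

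## I. Introduction

### A. Problem scope

Zakhour and Hanly [1] studied two cells, each with $N$ antennas and $\beta N$ users, with direct gain $1$ and cross gain $\epsilon$. As $N\to\infty$, they showed that the max-min SINR $\gamma$ at signal to noise ratio (SNR) $P$ solves

$$\frac1\beta=\frac\gamma P+\frac{\gamma}{1+\gamma}+\frac{\epsilon\gamma}{1+\epsilon\gamma}\qquad\text{or}\qquad \frac1\beta=\frac{\gamma}{(1+\epsilon)P}+\frac\gamma{1+\gamma}.\tag{1}$$

The first equation is for coordinated beamforming (CBf), where each user is served by one BS. The second is for multicell processing (MCP), where all BSs serve all users. Each equates the number of antennas with a total *effective bandwidth*.

We prove a finite-size form of this principle for every cooperation pattern from CBf to MCP. The error is measured in antennas. On that scale it is uniform in the gains, the targets and the SNR, and no distance from the feasibility boundary has to be assumed. We also determine how many cells the principle tolerates.

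### B. Related work

The CBf result of [1] was extended in [2] to any fixed number of cells, with identically distributed users in each cell. Deterministic equivalents for max-min CBf also appear in [3]. Sanguinetti, Couillet and Debbah [4] allow user-dependent gains and targets in CBf and MCP, but minimize total power. Weighted total power for CBf with correlated antennas is treated in [5]. These are limit theorems for a fixed number of cells. To our knowledge, overlapping clusters under per-BS constraints, and error bounds uniform over networks, have not been treated. We do not cover the imperfect channel knowledge of [4], the correlation of [5], or the uncoordinated scheme of [1].

The cluster model follows [6], the dual variables are those of [7], and effective bandwidths come from [8]. Locating the transition of a random convex program on the scale of dimension is in the spirit of [9]. Our main tool is Gordon's comparison theorem [10], used in the manner of [11] and in the block form of [12]. Lemma 4 adapts the constrained random walk of Lovett and Meka [13].

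**Notation.** $C$ and $c$ denote positive absolute constants that may change between occurrences. We identify $\mathbb C^d$ with $\mathbb R^{2d}$ and write $\langle a,b\rangle=\operatorname{Re}a^Hb$.

## II. System Model

There are $L$ BSs with $N$ antennas each, and $K$ single-antenna users in total. The channels $h_{kb}\sim\mathcal{CN}(0,g_{kb}I_N)$ from BS $b$ to user $k$ are independent row vectors, with $g_{kb}\ge0$. Put $h_k=(h_{kb})_b$. Noise has unit variance, and the channels are known to the network.

User $k$ has a target $\gamma_k>0$ and a serving cluster $S_k\subseteq\{1,\dots,L\}$, with $g_{kb}>0$ for some $b\in S_k$. Its beamformer $w_k=(w_{kb})_b$ vanishes outside $S_k$. BS $b$ has power limit $P_b>0$.

The network has *multiplicity* $m$ if its users can be divided into classes of at least $m$ members, such that members of a class share their gains, cluster and target.

## III. Cooperation and Linear Beamforming: Primal problems

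### A. The random problem

We seek beamformers satisfying, for all $k$ and $b$,

$$|h_kw_k|^2\ge\gamma_k\Big(1+\sum_{i\ne k}|h_kw_i|^2\Big),\qquad \sum_k\|w_{kb}\|^2\le P_b.\tag{2}$$

Realize larger arrays by appending antennas, so that feasibility is monotone in $N$. Let $N^*$ be the least $N$ for which (2) is feasible. With common target $\gamma$, the event $N^*\le N$ says that the max-min SINR is at least $\gamma$.

### B. A deterministic problem

When user $k$ is fixed, sums over BSs run over $S_k$. For real $n>0$, an *$n$-profile* for $k$ consists of nonnegative numbers $x_b$, $u_{jb}$ ($1\le j\le K$), $y_j$ ($j\neq k$) and $s$ such that

$$\sum_ju_{jb}\le nx_b,\qquad s\le\Big(\sum_b\sqrt{g_{kb}u_{kb}}\Big)^2,\qquad \omega_j^2:=\sum_bg_{jb}x_b\le\Big(\sqrt{y_j}+\sum_b\sqrt{g_{jb}u_{jb}}\Big)^2.\tag{3}$$

The last inequality is imposed only for $j\ne k$. Here $x_b$ represents the beam's power at BS $b$, $s$ its useful signal, and $y_j$ its leakage to user $j$. BS $b$ devotes $u_{jb}/x_b$ of its $n$ dimensions to user $j$. Profiles form a convex cone, because $(\sum_i\sqrt{t_i})^2$ is concave.

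Problem $D(n)$ asks for one profile per user, indexed by superscripts, with

$$s^k\ge\gamma_k\Big(1+\sum_{i\ne k}y^i_k\Big),\qquad\sum_kx^k_b\le P_b,\tag{4}$$

where $x_b^k=0$ for $b\notin S_k$. Define $n^*=\inf\{n:D(n)\text{ is feasible}\}$. This is finite: taking $u_{jb}=x_b$ for $j\ne k$ permits $y_j=0$, and $s$ then grows with $n$.

## IV. Solution via Duality theory

For $\lambda_j\ge0$, $\mu_b>0$ and $T_{kb}>0$, define

$$F_k=\sum_{b\in S_k}g_{kb}T_{kb},\qquad B_{kb}=\mu_bT_{kb}+\sum_{j\ne k}\frac{\lambda_jg_{jb}T_{kb}}{1+\lambda_j\sum_{b'\in S_k}g_{jb'}T_{kb'}}.\tag{5}$$

For fixed $k$ write $T_b=T_{kb}$ and $F=F_k$. For $j\neq k$ put

$$v_j=\frac{\lambda_j}{1+\lambda_j\sum_bg_{jb}T_b},\qquad\phi_{jb}=v_jg_{jb}T_b,\qquad\phi_j=\sum_b\phi_{jb}<1.$$

The *cost* of a profile is $\sum_b\mu_bx_b+\sum_{j\ne k}\lambda_jy_j$.

**Lemma 1.** Fix $k,n,\lambda,\mu$.

(a) If $B_{kb}\ge n$ for all $b\in S_k$, every $n$-profile satisfies $s\le F\cdot\text{cost}$.

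(b) There is a $T$ with $B_{kb}=n$ for all $b\in S_k$. For any such $T$, the linear system

$$nx_b=T_b^2\Big(g_{kb}+\sum_{j\ne k}g_{jb}v_j^2\omega_j^2\Big)\tag{6}$$

has a unique solution, which is nonnegative. Together with $y_j=(1-\phi_j)^2\omega_j^2$, it belongs to a profile with $s=F^2$ and cost $F$.

*Proof.* (a) By Cauchy–Schwarz, $s\le F\sum_bu_{kb}/T_b$ and $v_j\omega_j^2\le\lambda_jy_j+\sum_bu_{jb}/T_b$. The hypothesis gives

$$\sum_bnx_b/T_b\le\sum_b\mu_bx_b+\sum_{j\ne k}v_j\omega_j^2.\tag{7}$$

Combine these with $\sum_ju_{jb}\le nx_b$.

(b) The map $T_b\mapsto n/(\mu_b+\sum_jg_{jb}v_j)$ has a fixed point in $\prod_b[0,n/\mu_b]$ by Brouwer's theorem. It is positive and gives $B_{kb}=n$. Then (7) is an equality for all $x\ge0$.

Regard (6) as a fixed point equation for $x$, and use the norm $\sum_bn|x_b|/T_b$. Its linear part is nonnegative and maps $x\geq 0$ to a vector of norm $\sum_j\phi_jv_j\omega_j^2$. By (7) and $\mu>0$ it is a strict contraction, which proves existence, uniqueness and nonnegativity.

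The solution has norm $F+\sum_j\phi_jv_j\omega_j^2$. Since $v_j=\lambda_j(1-\phi_j)$, equality in (7) shows that the cost is $F$. Finally, $u_{kb}=g_{kb}T_b^2$ and $u_{jb}=g_{jb}T_b^2v_j^2\omega_j^2$ give equality throughout (3). ∎

**Proposition 1 (Effective bandwidth formula).** We have

$$n^*=\sup\ \min_{k,\ b\in S_k}B_{kb},$$

where the supremum is over $(\lambda,\mu,T)$ satisfying

$$\sum_b\mu_bP_b<\sum_k\lambda_k,\qquad\lambda_kF_k\le\gamma_k\ \text{ for all }k.\tag{8}$$

For each $0<n<n^*$, some such triple has all $B_{kb}=n$ and has $\lambda$ constant on classes.

*Proof.* Suppose that profiles meet the SINR constraints in (4) and satisfy

$$\lambda_ks^k/\gamma_k\le\sum_b\mu_bx_b^k+\sum_{j\ne k}\lambda_jy_j^k\qquad\text{for all }k.\tag{9}$$

On summing over $k$ the leakage terms cancel, leaving

$$\sum_k\lambda_k\le\sum_b\mu_b\sum_kx_b^k.\tag{10}$$

Hence Lemma 1(a) and (8) make $D(n)$ infeasible for $n\le\min B_{kb}$.

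Conversely, let $n<n^*$. Consider the pairs $(\nu,\pi)\in\mathbb R^K\times\mathbb R^L$ for which some $n$-profiles satisfy $s^k/\gamma_k-\sum_{i\ne k}y^i_k\ge\nu_k$ and $\sum_kx^k_b\le\pi_b$. They form a convex cone. It is closed, because bounded $\pi$ bounds $x,u,s$, and we may take $y_j\le\omega_j^2$.

The cone does not contain $(\mathbf 1,P)$. Separation gives $\lambda,\mu\ge0$ with $\lambda\cdot\nu\le\mu\cdot\pi$ on the cone and $\mu\cdot P<\sum_k\lambda_k$. We may average $\lambda$ within classes and increase $\mu$ slightly to make it positive. Thus (9) holds for every profile. Applying it to the profile of Lemma 1(b) gives $\lambda_kF_k\le\gamma_k$. ∎

## V. Large system results

Fix $0<\delta<1$ and put $\ell=\log(100KL/\delta)$. Define

$$\Delta(n)=\sqrt{n\ell}+\ell+\Lambda,\qquad \Lambda=\begin{cases}L&\text{(general case)},\\ n\sqrt{\ell/m}&\text{(class case)}.\end{cases}$$

The general case applies to every network. The class case may be used instead whenever the network has multiplicity $m\ge\ell$.

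### A. The antenna threshold

**Theorem 1.** There is an absolute constant $C$ such that, for every network, with probability at least $1-\delta$,

$$|N^*-n^*|\le C\Delta(n^*).$$

*Proof.* See Appendix D.

**Corollary 1.** Along any sequence of networks with $n^*\to\infty$ and $\log KL=o(n^*)$, we have $N^*/n^*\to1$ in probability provided that either $L=o(n^*)$ or $m/\log(2KL)\to\infty$.

Applying Theorem 1 to scaled targets brackets the max-min SINR. Applying it to scaled power limits brackets the min-max BS power.

### B. Effective bandwidths in symmetric networks

**Corollary 2.** Index the cells by $\mathbb Z_L$. Let cell $i$ contain $m$ users with target $\gamma$, cluster $i+S$, and gain $\epsilon_{b-i}$ from BS $b$. Let all power limits equal $P$. If $\bar n$ and $t_b>0$ satisfy

$$\sum_{b\in S}\epsilon_bt_b=\gamma,\qquad \frac{\bar n}m=t_b\Big(\frac1P+\sum_{i\in\mathbb Z_L}\frac{\epsilon_{b-i}}{1+\sum_{b'\in S}\epsilon_{b'-i}t_{b'}}\Big)\quad(b\in S),$$

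then $\bar n-1\le n^*\le\bar n$.

*Proof.* Take $\lambda_j=\lambda=P/m$ and $\mu_b=1$, and let $T$ consist of the translates of $t/\lambda$. Then $\lambda F_k=\gamma$. Also $\bar n-1\le B_{kb}\le\bar n$, since (5) omits only the term $j=k$. Proposition 1 with $\mu_b\uparrow1$ gives the lower bound.

For the upper bound, fix $k$ and raise the $\mu_b$ until all $B_{kb}=\bar n$. Scale the profile of Lemma 1(b) so that $\sum_bx_b=\lambda$. It satisfies $s\ge\gamma(1+\sum_jy_j)$. Assign its translates to all users. Each BS then spends $P$ and each user receives interference $\sum_jy_j$, so $D(\bar n)$ is feasible. ∎

For example, let $\epsilon_0=1$, let all other gains be $\epsilon$, and let $S$ be a subgroup of order $d$. With $a=1+(d-1)\epsilon$ and $t_b=\gamma/a$,

$$\frac{\bar n}m=\frac{\gamma}{aP}+\frac\gamma{1+\gamma}+\frac{(L-d)\epsilon\gamma}{a+d\epsilon\gamma}.$$

Let $m=\beta N$ with $\beta$ fixed, and let $\ell=o(N)$. With probability at least $1-2\delta$, the max-min SINR lies between the solutions of $\bar n=N\pm O_\beta(\sqrt{N\ell})$. This allows $L=e^{o(N)}$ cells. The cases $L=2$, $d=1,2$ recover (1).

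### C. Asymptotically optimal beamformers

For weighted total power, the generalized regularized zero-forcing beamformer of [1] extends to arbitrary clusters.

**Theorem 2.** Suppose $(\lambda,\mu,T)$ satisfies $B_{kb}=n$ and $\lambda_kF_k=\gamma_k$ for all $k$ and $b\in S_k$. In the class case, let $\lambda$ be constant on classes. With all channels restricted to $S_k$, define

$$\hat w_k=\Big(\operatorname{diag}(\mu_bI_N)_{b\in S_k}+\sum_{j\ne k}\lambda_jh_j^Hh_j\Big)^{-1}h_k^H.$$

Each of the following holds with probability at least $1-\delta$.

- If $N\ge n+C\Delta(n)$, suitable multiples of the $\hat w_k$ meet all targets with $\sum_{k,b}\mu_b\|w_{kb}\|^2\le\sum_k\lambda_k$.
- If $N\le n-C\Delta(n)$, no beamformers meet the targets with $\sum_{k,b}\mu_b\|w_{kb}\|^2<\sum_k\lambda_k$.

*Proof.* See Appendix D.

## VI. Performance Results

One might hope that the term $L$ could be removed from the general bound, so that effective bandwidths would describe networks of almost any size. This is false.

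**Theorem 3.** There are absolute constants $c,L_0>0$ with the following property. Whenever $L_0\le L\le n$ and $K\ge L$, some CBf network with $L$ BSs and $K$ users has $n/2\le n^*\le n+1$ and

$$\mathbb P\Big(N^*\ge n^*+c\big(\sqrt{n\log L}+L\big)\Big)\ge\frac13.$$

*Proof.* See Appendix E.

Thus the condition $L=o(n^*)$ in Corollary 1 cannot be relaxed for general networks. For fixed $\delta<1/3$ and in the range of Theorem 3, the general bound of Theorem 1 has optimal order whenever $K\le L^{O(1)}$ or $L^2\ge n^*\log K$.

## VII. Conclusions

One convex program in the channel statistics predicts the antenna requirement of a cooperative network, with an error independent of its gains, targets, power limits and clusters. For subexponentially many users, the prediction is uniformly accurate exactly when the cells are few compared with the antennas per BS. Large user classes remove that restriction. We have not settled whether $\log K$ can be dropped from the error, or whether the class-case bound is optimal.

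## Appendix A: Useful Theorems

A scalar, vector or matrix is *standard* if its real coordinates are i.i.d. $\mathcal N(0,1/2)$. A standard *real* matrix between complex spaces acts on their real coordinates. Block vectors have at most $L$ blocks.

Each of the following bounds fails with probability at most $e^{-\ell}$ on each side [14].

- A $1$-Lipschitz function of a standard vector is within $\sqrt\ell$ of its mean. More generally, deviation $t$ has probability at most $e^{-t^2}$ on each side.
- A standard vector $X$ satisfies $\big|\|X\|-(\mathbb E\|X\|^2)^{1/2}\big|\le2\sqrt\ell$.
- If $\xi$ is standard complex, $0\le c_j\le1$ and $\sum_j c_j^2\le n$, then

$$\Big|\sum_jc_j(|\xi_j|^2-1)\Big|\le C(\sqrt{n\ell}+\ell).\tag{11}$$

Note that $\ell>4$ and $KLe^{-\ell}\le1/100$. The latter justifies the union bounds over BSs and classes below.

**Lemma 2 (Gordon).** Let $\mathcal Q,\mathcal P$ be compact and $\psi$ continuous. Let $R_b$, $(X_b,Y_b)$ and $\Gamma_b$ be independent standard real matrices, vectors and scalars. Then

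$$\min_{q\in\mathcal Q}\max_{p\in\mathcal P}\ \sum_b\big(\langle q_b,R_bp_b\rangle+\Gamma_b\|q_b\|\|p_b\|\big)+\psi(q)$$

stochastically dominates

$$\min_{q\in\mathcal Q}\max_{p\in\mathcal P}\ \sum_b\big(\|q_b\|\langle X_b,p_b\rangle+\|p_b\|\langle Y_b,q_b\rangle\big)+\psi(q).$$

For finite sets this is Gordon's theorem [10] applied to the processes of [12, Lemma 1]. Compact sets follow by approximation.

Lemma 2 concerns real matrices. The next lemma lets us use it for complex channels.

**Lemma 3.** Let $\mathcal Q=\{q:\sum_b\|q_b\|\le1\}$. Let $\mathcal P$ be compact and convex, with all $\|p_b\|\le1$, and let $\psi$ be continuous and convex. For real-linear maps $A_b$ between complex spaces, put

$$\Phi(A)=\min_{q\in\mathcal Q}\max_{p\in\mathcal P}\sum_b\langle q_b,A_bp_b\rangle+\psi(q).$$

If $Z=(Z_b)$ is standard complex and $R=(R_b)$ is standard real, then $|\mathbb E\Phi(Z)-\mathbb E\Phi(R)|\le3$.

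*Proof.* Put $s_b=(\|q_b\|^2+\eta^2)^{1/2}$ with $\eta>0$. Add to the objective the term $\sum_bs_b(2-\|p_b\|^2)\in[0,2+2L\eta]$ and a linear term $\langle f,(q,p)\rangle$. Call the new value $\tilde\Phi$.

The objective is now strongly convex in $q$ and strongly concave in $p$. So its saddle point is unique and Lipschitz in $(A,f)$, and $\nabla_{A_b}\tilde\Phi=q_bp_b^T$ in real coordinates. By Rademacher's and Fubini's theorems, there are arbitrarily small $f$ for which the saddle point is differentiable at $(A,f)$ for almost every $A$. Let $H$ be its Jacobian in $f$.

For a direction $E=(E_b)$, put $\zeta_E=((E_bp_b)_b,(E_b^Tq_b)_b)$. Replacing $(A,f)$ by $(A+tE,f-t\zeta_E)$ leaves the optimality conditions at $(q,p)$ unchanged. Hence the saddle point has derivative $H\zeta_E$ in direction $E$, and $\tilde\Phi$ has second derivative $\langle\zeta_E,H\zeta_E\rangle$.

Now let $E$ be standard. The vectors $E_bp_b$ and $E_b^Tq_b$ each have the same covariance in the two ensembles. Their cross-covariance $\mathbb E\langle a,E_bp_b\rangle\langle q_b,E_ba'\rangle$ is $\frac12\langle a,q_b\rangle\langle a',p_b\rangle$ in the real ensemble. In the complex ensemble it has the additional term $-\frac12\langle a,\mathrm iq_b\rangle\langle a',\mathrm ip_b\rangle$.

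Let $\hat q_b$ and $\hat p_b$ be the vectors of $(q,p)$-space whose only nonzero blocks are $\mathrm iq_b$ and $\mathrm ip_b$, respectively. For $0<t<1$ the matrix $\sqrt tZ+\sqrt{1-t}R$ has a density, and Gaussian integration by parts gives

$$\frac d{dt}\mathbb E\tilde\Phi(\sqrt tZ+\sqrt{1-t}R)=-\frac14\sum_b\mathbb E\big[\langle\hat q_b,H\hat p_b\rangle+\langle\hat p_b,H\hat q_b\rangle\big].\tag{12}$$

To bound these terms, write $(\dot q,\dot p)=H(\dot f_q,\dot f_p)$. Add the variational inequalities of the saddle points at $f$ and $f+t\dot f$, divide by $t^2$, and let $t\to0$. The mixed second derivatives cancel, leaving

$$\sum_b\Big[\frac{2-\|p_b\|^2}{s_b}\Big(\|\dot q_b\|^2-\frac{\langle q_b,\dot q_b\rangle^2}{s_b^2}\Big)+2s_b\|\dot p_b\|^2\Big]\le\langle\dot f_p,\dot p\rangle-\langle\dot f_q,\dot q\rangle.$$

Fix $b$, and put $\alpha=|\langle \mathrm iq_b,\dot q_b\rangle|$ and $\beta=\|\dot p_b\|$. Since $\mathrm iq_b\perp q_b$, the left side is at least $\alpha^2/s_b^3+2s_b\beta^2$.

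- For $\dot f=\hat p_b$ the right side is at most $\beta$, which forces $\alpha\le s_b/\sqrt8$.
- For $\dot f=\hat q_b$ it is at most $\alpha$, which forces $\beta\le s_b/\sqrt8$.

Thus (12) has modulus at most $(1+L\eta)/5$. Integrate in $t$ and let $f,\eta\to0$. ∎

**Lemma 4 (Moment matching).** Let $\xi$ be standard complex, and fix $r$ real weight vectors. There is a function $\xi'$ of $\xi$ with $\mathbb E\|\xi-\xi'\|^2\le2r$ such that $\sum_jc_j|\xi_j'|^2=\sum_jc_j$ for each of the weight vectors $c$.

*Proof.* Write $\xi=\sum_{t=1}^M\varepsilon_t$ with independent $\varepsilon_t\sim\mathcal{CN}(0,I/M)$. Set $W_0=0$ and $W_t=W_{t-1}+\Pi_t\varepsilon_t$. Here $\Pi_t$ projects onto the real orthogonal complement of the $r$ vectors $(c_jW_{t-1,j})_j$. Put

$$\rho_j=1-\sum_t\mathbb E\big[|(\Pi_t\varepsilon_t)_j|^2\mid\varepsilon_1,\dots,\varepsilon_{t-1}\big].$$

Then $\rho_j\ge0$, $\sum_j\rho_j\le r/2$ and $\mathbb E\|\xi-W_M\|^2\le r/2$.

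Let $\xi^M_j$ have the phase of $W_{M,j}$ and squared modulus $|W_{M,j}|^2+\rho_j$. Then $\|\xi^M-W_M\|^2\le r/2$, so $\mathbb E\|\xi-\xi^M\|^2\le2r$. By the choice of $\Pi_t$, the sum $\sum_jc_j(|\xi_j^M|^2-1)$ equals the sum over $t$ of the conditionally centered variables $\sum_jc_j|(\Pi_t\varepsilon_t)_j|^2$. Its variance is therefore $O(1/M)$.

A subsequential limit in law of $(\xi,\xi^M)$ shows that the mean squared distance from $\xi$ to the constraint set is at most $2r$. Let $\xi'$ be a nearest point of that set. ∎

## Appendix B: A feasibility criterion

The additive error in Lemma 3 is not harmless, since at high SNR some users must be nulled almost exactly. We absorb it by restricting a small fraction of the variables to real values. Lemma 2 applies to those directly.

**Lemma 5.** Let $\mathcal P$ and $\mathcal Z$ be compact convex sets of complex block vectors, with $\|p_b\|^2\le1-\kappa_b^2$ on $\mathcal P$. Let $\mathcal P'$ be a compact set of real block vectors with $\|p_b'\|=\kappa_b$. Put $\psi(q)=\max_{z\in\mathcal Z}\langle-q,z\rangle$. Let $r_b\in\mathbb R$ and $e_b\ge0$, and suppose that standard vectors $X,X',Y$ satisfy the following.

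1. With probability at least $3/4$, some $p\in\mathcal P$ has $\|p_b\|^2=1-\kappa_b^2$ and $\langle X_b,p_b\rangle\ge r_b$ for all $b$.
2. With probability at least $1-2Le^{-\ell}$, some $p'\in\mathcal P'$ has $\langle X_b',p_b'\rangle+e_b\ge5\sqrt\ell$ for all $b$.
3. With probability at least $3/4$, $\sum_b(r_b\|q_b\|+\langle Y_b,q_b\rangle)+\psi(q)\ge0$ for all $q$.

Let $Z_b,G_b$ be independent standard complex matrices. With probability at least $1-\delta/(2K)$, there are $p\in\mathcal P$, $p'\in\operatorname{conv}\mathcal P'$ and $z\in\mathcal Z$ with

$$\|Z_bp_b+G_bp_b'-z_b\|\le e_b\quad\text{for all }b.$$

*Proof.* With $\mathcal Q$ as in Lemma 3 and an independent standard $Y'$, put

$$\Phi(A,Y')=\min_{q\in\mathcal Q}\max_{p\in\mathcal P}\sum_b\langle q_b,A_bp_b+\kappa_bY_b'\rangle+\psi(q).$$

This is $1$-Lipschitz in the standard coordinates of either ensemble.

Apply Lemma 2 conditionally on $Y'$. The vectors $\sqrt{1-\kappa_b^2}\,Y_b+\kappa_bY_b'$ are standard and independent of $X$. So conditions 1 and 3 make the second min-max nonnegative with probability at least $9/16$. Also $\max_b\Gamma_b\le\sqrt\ell$ except with probability $Le^{-\ell}$. Hence $\mathbb P(\Phi(R,Y')\ge-\sqrt\ell)\ge1/2$, and concentration gives $\mathbb E\Phi(R,Y')\ge-\sqrt\ell-1$. By Lemma 3, applied conditionally on $Y'$, and concentration again,

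$$\mathbb P\big(\Phi(Z,Y')\ge-2\sqrt\ell-4\big)\ge1-e^{-\ell}.\tag{13}$$

Now condition on $Z$ and consider

$$\min_{\sum_b\|q_b\|=1}\ \max_{p\in\mathcal P,\ p'\in\mathcal P'}\ \sum_b\big(\langle q_b,Z_bp_b+G_bp_b'\rangle+e_b\|q_b\|\big)+\psi(q).\tag{14}$$

On real vectors, $G_b$ acts as a standard real matrix. Apply Lemma 2 to $G$, treating all terms that do not involve $G$ as the offset. By condition 2 and (13), the second min-max is at least $3\sqrt\ell-4\geq\sqrt\ell$, except with probability $(2L+1)e^{-\ell}$. Removing the $\Gamma_b$ shows that (14) is nonnegative, except with probability $4Le^{-\ell}\le\delta/(2K)$.

The function of $q$ in (14) is the support function of the compact convex set

$$Z\mathcal P+G\operatorname{conv}\mathcal P'-\mathcal Z+\prod_b\{a:\|a\|\le e_b\}.$$

When it is nonnegative, this set contains $0$. ∎

## Appendix C: Useful single-beam estimates

**Lemma 6 (Realizing a profile).** Fix an $n$-profile for user $k$ and nonnegative vectors $\lambda^0,\dots,\lambda^L$. In the class case, assume that for $j\ne k$ the numbers $u_{jb},y_j,\lambda_j^i$ depend on $j$ only through its class. If $N\ge n+C\Delta(n)$, then with probability at least $1-\delta/(2K)$ some $w$ supported on $S_k$ satisfies

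$$\|w_b\|^2\le x_b,\qquad|h_kw|^2\ge s,\qquad\sum_{j\ne k}\lambda^i_j|h_jw|^2\le\sum_{j\ne k}\lambda_j^iy_j\quad(0\le i\le L).$$

*Proof.* We may assume $s>0$. Discard BSs with $x_b=0$ and users with $\omega_j=0$. In this proof, put

$$n_{jb}=u_{jb}/x_b,\quad\theta_{jb}=\sqrt{g_{jb}x_b}/\omega_j,\quad\phi_{jb}=\theta_{jb}\sqrt{n_{jb}},\quad\phi_j=\sum_b\phi_{jb}.$$

Then $\sum_b\theta_{jb}^2=1$ and $\sum_jn_{jb}\le n$. Reducing $u$ if necessary, assume $\phi_j\le1$ for $j\ne k$. By (3), $s\le\omega_k^2\phi_k^2$ and $y_j\ge\omega_j^2(1-\phi_j)^2$.

Let $\eta=0$ in the general case and $\eta=C\sqrt{\ell/m}$ in the class case. Let $\mathcal Z$ consist of the $z=(z_{jb})$, in a sufficiently large ball, that satisfy for all $i$

$$\operatorname{Re}\sum_b\theta_{kb}z_{kb}\ge\sqrt{1+\eta}\,\phi_k,\qquad\sum_{j\ne k}\lambda_j^i\omega_j^2\Big|\sum_b\theta_{jb}z_{jb}\Big|^2\le(1+\eta)\sum_{j\ne k}\lambda^i_jy_j.$$

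At each BS give real weights to $d=\lceil10\sqrt{N\ell}\,\rceil<N$ antennas. Set $\kappa_b^2=d/N$, $e_b=0$ and $r_b=\sqrt N-13\sqrt\ell$. Let $\mathcal P$ be the product of balls of radius $\sqrt{1-\kappa_b^2}$ in $\mathbb C^{N-d}$, and $\mathcal P'$ the product of spheres of radius $\kappa_b$ in $\mathbb R^d$. Aligning $p_b$ with $X_b$ and $p_b'$ with $X'_b$ gives inner products of at least $(N-d)/\sqrt N-2\sqrt\ell$ and $d/\sqrt{2N}-2\sqrt\ell$. Each bound fails with probability at most $e^{-\ell}$, so conditions 1 and 2 of Lemma 5 hold.

For condition 3 it suffices to find $z\in\mathcal Z$ with all $\|Y_b-z_b\|\le r_b$. The variables $\xi_j=\sum_b\theta_{jb}Y_{jb}$ are independent and standard. Define $(\xi'_j)_{j\ne k}$ as follows.

- In the general case, apply Lemma 4 to the weight vectors $(n_{jb})_j$, $(\phi_{jb})_j$ and $(\lambda_j^i\omega_j^2(1-\phi_j)^2)_j$. There are at most $3L+1$ of them, so $\|\xi-\xi'\|^2\le CL$ with probability at least $0.95$.
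- In the class case, take $\xi'=\xi$. By (11), with probability at least $0.95$, the average of $|\xi_j|^2$ over each class, with $k$ omitted, is at most $1+\eta$.

Set

$$z_{kb}=Y_{kb}+\sqrt{(1+\eta)n_{kb}}-\theta_{kb}\xi_k,\qquad z_{jb}=Y_{jb}-\sqrt{n_{jb}}\,\xi_j'-\theta_{jb}(\xi_j-\xi_j')\quad(j\neq k).$$

Then $\sum_b\theta_{kb}z_{kb}=\sqrt{1+\eta}\,\phi_k$ and $\sum_b\theta_{jb}z_{jb}=(1-\phi_j)\xi_j'$. So $z$ satisfies the inequalities defining $\mathcal Z$.

When $|\xi_k|\le\sqrt\ell$, row $k$ contributes at most $n_{kb}+C\Delta(n)$ to $\|Y_b-z_b\|^2$. In the class case the other rows contribute at most $(1+\eta)\sum_{j\ne k}n_{jb}$. In the general case, use $2\langle\xi_j',\xi_j-\xi_j'\rangle\le|\xi_j|^2-|\xi_j'|^2$ and the matched moments. The other rows then contribute at most

$$\sum_{j\ne k}n_{jb}+\sum_{j\ne k}\phi_{jb}(|\xi_j|^2-1)+\|\xi-\xi'\|^2.$$

The middle term is controlled by (11), since $\sum_j\phi_{jb}^2\le n$. In both cases, with probability at least $0.9$, all $b$ satisfy $\|Y_b-z_b\|^2\le n+C\Delta(n)$. This is at most $r_b^2$ if the constant in the hypothesis is large enough. A large enough ball in the definition of $\mathcal Z$ preserves probability $3/4$, so condition 3 holds.

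Apply Lemma 5, with row $j$ of $[Z_b\ G_b]$ being the standard vector underlying $h_{jb}$. Take $w_b=\sqrt{x_b/(1+\eta)}\,(p_b,p_b')$. Then $h_jw=\omega_j\sum_b\theta_{jb}z_{jb}/\sqrt{1+\eta}$ with $z\in\mathcal Z$, as required. ∎

**Lemma 7 (Bounding every beam).** Fix $k$ and $(\lambda,\mu,T)$ with $B_{kb}=n$ for all $b\in S_k$. In the class case, let $\lambda$ be constant on classes. If $N\le n-C\Delta(n)$, then with probability at least $1-\delta/(2K)$ every $w$ supported on $S_k$ satisfies

$$|h_kw|^2\le F\Big(\sum_b\mu_b\|w_b\|^2+\sum_{j\ne k}\lambda_j|h_jw|^2\Big).$$

*Proof.* Use the notation of Section IV and the profile of Lemma 1(b), and put $\alpha_j=v_j^2\omega_j^2$. It suffices to find scalars $a_j$, zero when $\alpha_j=0$, with

$$\Big\|h_{kb}+\sum_{j\ne k}a_jh_{jb}\Big\|\le\mu_b\sqrt{x_b}\quad(b\in S_k),\qquad\sum_{j:\alpha_j>0}\frac{|a_j|^2}{\lambda_j}\le\sum_{j:\alpha_j>0}\frac{\alpha_j}{\lambda_j}=\sum_j\lambda_jy_j.\tag{15}$$

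Indeed, (15) gives $|h_kw|\le\sum_b\mu_b\sqrt{x_b}\|w_b\|+\sum_j|a_j||h_jw|$. The profile has cost $F$, so Cauchy–Schwarz yields the claim.

Discard users with $\alpha_j=0$ and BSs with $x_b=0$. By (6), the first inequality in (15) is automatic at discarded BSs. Discarded users have $\phi_{jb}=0$ at retained BSs. So we still have $\sum_j\phi_{jb}=n-\mu_bT_b$, and hence $\sum_j\phi_{jb}^2\le n$. Put $\alpha_k=1$ and

$$\sigma_b=\sqrt{nx_b}/T_b,\qquad\beta_{jb}=\sqrt{g_{jb}\alpha_j}/\sigma_b,\qquad\theta_{jb}=\sqrt{g_{jb}x_b}/\omega_j.$$

By (6), $\sum_j\beta_{jb}^2=1$, the sum including $k$. Also $\beta_{jb}\theta_{jb}=\phi_{jb}/\sqrt n$ for $j\ne k$.

Let $\tau=15\sqrt{\ell/n}<1$. Select each user $j\ne k$ independently with probability $\tau$. Hoeffding's inequality shows that some selection $J$ satisfies

$$\Big|\sum_{j\in J}\phi_{jb}-\tau(n-\mu_bT_b)\Big|\le\sqrt{n\ell}\quad\text{for all }b.\tag{16}$$

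Fix such a $J$, and let $I$ consist of the remaining users other than $k$. We apply Lemma 5 with these choices.

- $\mathcal P'$ consists of the vectors $p'_b=(\beta_{jb}\zeta_j)_{j\in J}$ with $\zeta_j=\pm1$. Thus $\kappa_b^2=\sum_J\beta_{jb}^2$.
- $\mathcal P$ consists of the vectors $p_b=(\beta_{jb}\zeta_j)_{j\in I\cup\{k\}}$, where $\zeta_k=1$ and $\zeta_j\in\mathbb C$. We require $\sum_Ic_j|\zeta_j|^2\le\sum_Ic_j$ for $c_j=\alpha_j/\lambda_j$ and for each $c_j=\beta_{jb}^2$.
- $\mathcal Z$ is the product of balls of radius $(1-\tau)\mu_bT_b/\sqrt n$ in $\mathbb C^N$, and $e_b=\tau\mu_bT_b/\sqrt n$.

*Condition 1.* For $j\in I$ put $\xi_j=\sum_b\theta_{jb}X_{jb}$. We choose $\xi'$ to match the moments for the weights $\alpha_j/\lambda_j$, $\beta_{jb}^2$ and $\phi_{jb}$.

In the general case, use Lemma 4. In the class case, rescale $\xi$ to have mean square $1$ on the intersection of each class with $I$. Except with probability $2e^{-\ell}$, a given intersection moves by squared distance at most $4\ell$. The values of $\phi_{jb}$, taken once per class, sum to at most $n/(m-1)$. In both cases, with probability at least $0.95$, we have $\sum_I\phi_{jb}|\xi_j-\xi_j'|^2\le C\Lambda$ for all $b$.

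Take $\zeta_j=\xi_j'$ on $I$. Then $p\in\mathcal P$ and $\|p_b\|^2=1-\kappa_b^2$. Given $\xi$, the variable $\langle X_b,p_b\rangle$ is Gaussian with variance at most $1/2$ and mean

$$\frac1{\sqrt n}\sum_I\phi_{jb}\langle\xi_j,\xi_j'\rangle=\frac1{2\sqrt n}\sum_I\phi_{jb}\big(|\xi_j|^2+1-|\xi_j-\xi_j'|^2\big).$$

By (11) and (16), condition 1 holds with

$$r_b=\big[(1-\tau)(n-\mu_bT_b)-C\Delta(n)\big]/\sqrt n.$$

*Condition 2.* For $j\in J$ put $\xi_j=\sum_b\theta_{jb}X'_{jb}$ and $\zeta_j=\operatorname{sign}\xi_j$. Given $\xi$, the variable $\langle X_b',p_b'\rangle$ is Gaussian with variance at most $1/2$ and mean $n^{-1/2}\sum_J\phi_{jb}|\xi_j|$. This mean is $1$-Lipschitz in $\xi$, and $\mathbb E|\xi_j|>1/2$. By (16), except with probability $2e^{-\ell}$,

$$\langle X_b',p_b'\rangle+e_b\ge\tfrac12\tau\sqrt n-\tfrac52\sqrt\ell=5\sqrt\ell.$$

*Condition 3.* This holds when all $\|Y_b\|\le[(1-\tau)n-C\Delta(n)]/\sqrt n$. With probability at least $0.99$,

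$$\|Y_b\|\le\sqrt N+2\sqrt\ell\le\sqrt n-\frac{n-N}{2\sqrt n}+2\sqrt\ell\quad\text{for all }b,$$

which suffices by the hypothesis on $N$.

Let the columns of $Z_b$ and $G_b$ be the standard vectors underlying the $h_{jb}^T$. With $a_j=\sqrt{\alpha_j}\zeta_j$, the vector in (15) is the transpose of $\sigma_b(Z_bp_b+G_bp_b')$. Lemma 5 bounds its norm by $\sigma_b\mu_bT_b/\sqrt n=\mu_b\sqrt{x_b}$. The second part of (15) follows from the definition of $\mathcal P$ and from $|\zeta_j|\le1$ on $J$. ∎

## Appendix D: Proof of Theorems 1 and 2

*Lower bound on $N^*$.* We may assume $n^*>1$. Take $n=n^*-1$ and the triple supplied by Proposition 1. Let $N=\lfloor n-C\Delta(n)\rfloor$. If $N<1$ there is nothing to prove.

By Lemma 7, with probability at least $1-\delta/2$, all beamformers satisfy (9) with $s^k=|h_kw_k|^2$, $x_b^k=\|w_{kb}\|^2$ and $y_j^k=|h_jw_k|^2$. If they also satisfied (2), then (10) would contradict (8). Hence $N^*>N$.

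*Upper bound on $N^*$.* Take $n=n^*+1$, $N=\lceil n+C\Delta(n)\rceil$ and a solution of $D(n)$. By convexity we may average it over permutations within classes.

Put $A_{jk}=\gamma_jy_j^k/s^j$ for $j\ne k$, $A_{kk}=0$ and $\nu_j=\gamma_j/s^j$. The SINR constraints read $(I-A)\mathbf1\ge\nu>0$, so $A$ has spectral radius below $1$. Define

$$\mathbf x_0=\mathbf1,\qquad\mathbf x_i=(x_i^k)_k\ \ (1\le i\le L),\qquad\pi^i=(I-A^T)^{-1}\mathbf x_i\ge0.$$

Apply Lemma 6 to each user with $\lambda^i_j=\pi^i_j\nu_j$, which is constant on classes. With probability at least $1-\delta/2$ it supplies beams $w_k$ for all users. The matrix $\hat A_{jk}=\gamma_j|h_jw_k|^2/s^j$, with zero diagonal, then satisfies $\hat A^T\pi^i\le A^T\pi^i$. That is,

$$(I-\hat A^T)\pi^i\ge\mathbf x_i\qquad(0\le i\le L).$$

The case $i=0$ shows that $\hat A$ has spectral radius below $1$. So $\rho=(I-\hat A)^{-1}\nu\ge0$, and the beams $\sqrt{\rho_k}\,w_k$ meet all targets. Their power at BS $i$ is at most

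$$\mathbf x_i^T\rho\le(\pi^i)^T(I-\hat A)\rho=(\pi^i)^T\nu\le(\pi^i)^T(I-A)\mathbf1=\mathbf x_i^T\mathbf1\le P_i.$$

Hence $N^*\le N$. Since $\Delta(n^*+1)\le C\Delta(n^*)$, Theorem 1 follows. ∎

*Proof of Theorem 2.* The second assertion follows from Lemma 7 and (10).

For the first, $\hat w_k$ maximizes the ratio of $|h_kw|^2$ to $\sum_b\mu_b\|w_b\|^2+\sum_{j\ne k}\lambda_j|h_jw|^2$. By Lemmas 1(b) and 6, with probability at least $1-\delta$ this maximum is at least $F_k=\gamma_k/\lambda_k$ for every $k$.

Normalize $|h_k\hat w_k|=1$. Put $\hat A_{jk}=\gamma_j|h_j\hat w_k|^2$ with zero diagonal, $\pi_k=\lambda_k/\gamma_k$, and $\mathbf x=(\sum_b\mu_b\|\hat w_{kb}\|^2)_k$. Then $(I-\hat A^T)\pi\ge\mathbf x>0$. As above, the powers $\rho=(I-\hat A)^{-1}\gamma$ meet the targets, and $\mathbf x^T\rho\le\pi^T\gamma=\sum_k\lambda_k$. ∎

## Appendix E: Proof of Theorem 3

We give one network for each term and use the one whose term is larger. All power limits are $1$.

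Idle BSs may be added freely. Users with sufficiently small targets may also be added. This cannot decrease $N^*$ or $n^*$. If $D(n)$ was feasible before, then $D(n+1)$ is feasible afterwards, because the extra dimension makes all original constraints strictly satisfiable.

*The term $\sqrt{n\log L}$.* Take $L$ isolated cells, each with one user of gain $1$ and target $n$. Then $n^*=n$. A cell fails with probability $\mathbb P(\|h\|^2<n)=\mathbb P(\mathrm{Poisson}(n)\ge N)$. By Stirling's formula this is at least $ce^{-Ct^2}$ for $N=\lfloor n+t\sqrt n\rfloor$ and $0\le t\le\sqrt n$. If $t$ is a small multiple of $\sqrt{\log L}$ and $L_0$ is large, it is at least $1/L$. Some cell then fails with probability at least $1/2$.

*The term $L$.* Let $r=\lfloor L/200\rfloor$. User $j$ is served by BS $j$ for $0\le j\le r$. Set $g_{jj}=g_{j0}=1$, with all other gains zero. Set $\gamma_0=n-r/4$ and $\gamma_j=4n/5$ for $j\ge1$.

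Give every beam unit power. For beam $0$ take $u_{j0}=y_j=1/4$ for $j\ge1$, which leaves $s^0=n-r/4$. The other beams have $s^j=n$ and no leakage. Thus $D(n)$ is feasible, and $n/2\le\gamma_0\le n^*\le n$.

Let $N=\lfloor n+r/20\rfloor$, and suppose (2) holds with beam $w$ for user $0$. The estimates below hold with probability tending to $1$ as $L_0\to\infty$, uniformly in $n\ge L\ge L_0$. By norm concentration, the constraints of users $j\ge1$ imply

$$|h_{j0}w|^2\le\frac{5\|h_{jj}\|^2}{4n}-1\le0.505^2.$$

Put $R=\|h_{00}\|$ and $\xi_j=h_{j0}h_{00}^H/R$ for $j\ge1$. The $\xi_j$ are independent and standard. Define

$$f_j=(|\xi_j|-\tfrac12)_+,\qquad D=\sum_jf_j^2,\qquad A=\sum_jf_j|\xi_j|=D+\tfrac12\sum_jf_j,\qquad v=h_{00}-\sum_j\frac{f_j\bar\xi_j}{R|\xi_j|}h_{j0}.$$

Decomposing along $h_{00}$ gives $\|v\|^2=(R-A/R)^2+D\chi/R^2$, where $\chi\sim\mathrm{Gamma}(N-1,1)$. Since $|h_{00}w|\le\|v\|+0.505\sum_jf_j/R$ and $2R\|v\|\le R^2+\|v\|^2$,

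$$2R|h_{00}w|\le2R^2-2D+\frac{D\chi+A^2}{R^2}+0.01\sum_jf_j.$$

In probability, $R^2/N\to1$, $\chi/N\to1$, and

$$\frac1r\sum_jf_j\to\int_{1/2}^\infty e^{-t^2}dt=0.424\ldots,\qquad \frac Dr\to e^{-1/4}-\int_{1/2}^\infty e^{-t^2}dt=0.353\ldots$$

As $r\le n/200$, it follows that $2R|h_{00}w|\le2R^2-r/3$, and hence $|h_{00}w|^2\le R^2-0.33r$.

The event $R^2\le N$ has probability tending to $1/2$. On it, $|h_{00}w|^2\le n-0.28r<\gamma_0$, a contradiction. Therefore $N^*>n+r/20$ with probability at least $1/3$. ∎
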